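\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\T}{^{\mathrm{T}}}
\newcommand{\F}{\mathrm{F}}
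\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\title{A Select-or-Discard Induction for the Column Subset Selection Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short elementary proof of the spectral norm bound of Cai, Xu and Xu for column subset selection, with the same hypotheses and constants. The key fact is that every matrix $\bB$ has a set of at most $\|\bB\|_\F^2$ columns whose span approximates $\bB$ to within $1$ in the spectral norm. We prove it by induction on the number of columns: the last column is selected or discarded according to one scalar comparison. The bound then follows from a linear change of variables. No characteristic polynomials, interlacing or moving barriers are needed. The proof also yields a deterministic algorithm which, given the singular values of an $n\times d$ matrix, attains the bound in $O(nd\min\{n,d\})$ operations.
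\end{abstract}

\section{Introduction}

\subsection{The column subset selection problem}

A low-rank approximation built from actual columns of a matrix retains the meaning and the sparsity of those columns. It is therefore natural to ask how accurate such an approximation can be. We consider this question in the spectral norm.

\begin{problem}\label{prob}
Let $\bA\in\R^{n\times d}$ and $1\le k\le\rank(\bA)$. For $S\subset[d]:=\{1,\ldots,d\}$, write $\bA_S$ for the matrix formed by the columns of $\bA$ with indices in $S$, and $\bA_S^\dagger$ for its Moore--Penrose pseudoinverse. How small can $\|\bA-\bA_S\bA_S^\dagger\bA\|_2$ be made with $|S|=k$?
\end{problem}

\subsection{Our contributions}

We give a new proof of the main theorem of Cai, Xu and Xu.

\begin{theorem}[{\cite[Theorem 1.1]{CXX}}]\label{thm:main}
Let $\bA\in\R^{n\times d}$ have rank $t$, let $\lambda_1\ge\cdots\ge\lambda_t$ be the positive eigenvalues of $\bA\T\bA$, and suppose that $\lambda_t<\lambda_1$. Define
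\[
\alpha^{-1}=\frac1t\sum_{i=1}^t\lambda_i^{-1},\qquad
\beta=\frac{\lambda_t^{-1}-\alpha^{-1}}{\lambda_t^{-1}-\lambda_1^{-1}}\in(0,1),\qquad
\gamma(\kappa)=\bigg(\sqrt{\kappa}-\sqrt{\frac{\beta}{1-\beta}(1-\kappa)}\bigg)^2 .
\]
For every integer $k$ with $\beta t\le k<t$, there is a set $S\subset[d]$ with $|S|=\rank(\bA_S)=k$ and
\begin{equation}\label{eq:main}
\|\bA-\bA_S\bA_S^\dagger\bA\|_2^2\le\frac{\|\bA\|_2^2}{1+(\|\bA\|_2^2\,\alpha^{-1}-1)\,\gamma(k/t)} .
\end{equation}
\end{theorem}

The proof is self-contained. It shows in addition that $\gamma(k/t)$ can be replaced by the larger number $\gamma((k+1)/t)$ (Remark~\ref{rem:plusone}). It is also constructive, and leads to the following result.

\begin{theorem}\label{thm:alg}
In the setting of Theorem~\ref{thm:main}, suppose that $\lambda_1,\ldots,\lambda_t$ are given. Then Algorithm~\ref{alg} returns a set $S$ with $|S|=\rank(\bA_S)=k$ that satisfies \eqref{eq:main}. It uses $O(nd\min\{n,d\})$ exact arithmetic operations and square roots.
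\end{theorem}

\subsection{Comparison with related works}

\subsubsection{The column subset selection problem}

Rank-revealing QR factorizations \cite{GE96} and volume sampling \cite{DR10} bound the squared residual in Problem~\ref{prob} by $\lambda_{k+1}$ times a factor depending on $k$ and $d$. The bound \eqref{eq:main} is of a different kind, and it never exceeds $\|\bA\|_2^2$.

The proof of \eqref{eq:main} in \cite{CXX} has three stages. Identities for multi-affine determinants give the expected characteristic polynomial of the residual under volume sampling. The method of interlacing families \cite{MSS15} then produces a subset whose squared residual is at most the largest root of that polynomial. Finally, this root is estimated by quoting a theorem of Ravichandran \cite{Rav} on the roots of higher derivatives, which itself consists of a barrier argument and a scalar optimization. The method is extended to simultaneous row and column selection in \cite{CXX2}.

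Of these ingredients we keep only the scalar optimization. It is due to Ravichandran \cite[Section 4]{Rav}, and we prove it in full as Lemma~\ref{lem:scalar}. The rest is replaced by the induction in Section~\ref{sec:induction} and one change of variables. We neither use nor recover the intermediate comparison with the largest root \cite[Theorem 1.3]{CXX}.

The algorithm of \cite{CXX} approximates a root of a polynomial for every candidate column in each of $k$ rounds, and reaches \eqref{eq:main} up to an additive error $2k\varepsilon$. For $d\ge n$ its cost is $O(kdn^w\log\max\{n,\varepsilon^{-1}\})$, where $w$ is the matrix multiplication exponent. Algorithm~\ref{alg} costs $O(dn^2)$ in this range, but it takes the eigenvalues as input.

\subsubsection{The restricted invertibility principle}

When $\bA$ has full column rank, Problem~\ref{prob} amounts to finding a principal submatrix of $(\bA\T\bA)^{-1}$ of order $d-k$ whose least eigenvalue is large \cite{CXX}. This is the restricted invertibility problem of Bourgain and Tzafriri \cite{BT87}. Spielman and Srivastava \cite{SS12} treated it by the barrier method of \cite{BSS12}, and refinements appear in \cite{MSS22,NY17,Rav}.

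The simplest earlier route to \eqref{eq:main} that we know is the greedy argument in \cite[Section 3]{Rav}, which is stated for principal submatrices and so covers the case $t=d$. It dispenses with interlacing families. Each of its steps averages over all remaining indices to find a good one, and then moves a barrier by means of a concavity inequality. Our induction does neither: it takes the columns in any prescribed order, and it works for every rank. What we retain from the barrier method is the quantity $\sum_i(\lambda_i^{-1}-\ell)^{-1}$, which appears here, for a single value of $\ell$, as a squared Frobenius norm. Remark~\ref{rem:RI} shows that restricted invertibility itself follows from the induction in a few lines.

\subsubsection{Sequential sampling of determinantal processes}

Launay, Galerne and Desolneux \cite{LGD20} and Poulson \cite{Pou20} sample a determinantal point process by including or excluding one item at a time. On the level of Gram matrices, the two updates in our induction are exactly their formulas for the conditional kernels. If $\|\bB\|_2\le1$, then $\bB\T\bB$ is the kernel of a process of expected size $\|\bB\|_\F^2$, and our rule is the method of conditional expectations for the size. Theorem~\ref{thm:key} below is trivial in that case. Our observation is that the rule still makes sense when $\|\bB\|_2>1$, where there is no such process, and that it then controls the spectral norm of the residual.

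\subsection{Technical overview}

All choices of columns are made in the proof of the following statement.

\begin{theorem}\label{thm:key}
For every $\bB\in\R^{n\times d}$ there is a set $S\subset[d]$ with $|S|\le\|\bB\|_\F^2$ such that
\[
\|\bB\T\bx\|^2\le\|\bx\|^2\qquad\text{for all }\bx\in\R^n\text{ with }\bB_S\T\bx=\bo .
\]
\end{theorem}

Estimates of this form are within reach of the methods of \cite{CXX,Rav}. What we believe to be new is the proof. Think of $\|\bB\|_\F^2$ as a budget, and look at one column $\bb$. We may select it, pay $1$, and project the other columns onto $\bb^\perp$. Or, if $\|\bb\|<1$, we may discard it and continue with the smaller quadratic form $\|\bx\|^2-(\bb\T\bx)^2$ in place of $\|\bx\|^2$. One of these two moves always stays within the budget.

To obtain Theorem~\ref{thm:main}, we apply Theorem~\ref{thm:key} to $\bB=\sqrt c\,(\bI_n-\ell\bA\bA\T)^{-1/2}\bA$. The conclusion then says that the squared residual of $\bA$ is at most $1/(\ell+c)$, and it only remains to choose the two numbers $\ell$ and $c$.

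\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and records two standard facts about the residual. Section~\ref{sec:proofs} contains the proofs of Theorems~\ref{thm:key}, \ref{thm:main} and~\ref{thm:alg}, in that order.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

The Euclidean, spectral and Frobenius norms are written $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_\F$, and $\bI_n$ is the $n\times n$ identity matrix. Square roots of positive definite matrices are taken symmetric and positive definite. We write $\bA_S\T$ for $(\bA_S)\T$. Thus $\bA_S\T\bx=\bo$ means that the vector $\bA\T\bx$ vanishes on $S$. For $S=\emptyset$ this condition is vacuous, and $\bA_S\bA_S^\dagger=\bo$.

\subsection{The residual of a column subset}

\begin{lemma}\label{lem:res}
Let $\bA\in\R^{n\times d}$ and $S\subset[d]$.
\begin{enumerate}
\item[(i)] $\|\bA-\bA_S\bA_S^\dagger\bA\|_2=\max\{\|\bA\T\bx\| : \|\bx\|\le1,\ \bA_S\T\bx=\bo\}$.
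\item[(ii)] If $k$ is an integer with $|S|\le k\le\rank(\bA)$, then there is a set $S'\subset[d]$ with $|S'|=\rank(\bA_{S'})=k$ whose residual has spectral norm at most that of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $\bQ=\bI_n-\bA_S\bA_S^\dagger$ is the orthogonal projection onto $\ker\bA_S\T$, and $\|\bQ\bA\|_2=\|\bA\T\bQ\|_2$. This gives (i). For (ii), take a maximal linearly independent set of columns of $\bA_S$ and extend it to $k$ linearly independent columns of $\bA$, indexed by $S'$. Then $\ker\bA_{S'}\T\subset\ker\bA_S\T$, and (i) applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and a Deterministic Algorithm}\label{sec:proofs}

\subsection{The select-or-discard induction: proof of Theorem \ref{thm:key}}\label{sec:induction}

\begin{proof}[Proof of Theorem \ref{thm:key}]
We use induction on $d$. For $d=0$, take $S=\emptyset$. For $d\ge1$, write $\bB=[\bC,\bb]$, where $\bb$ is the last column, and put
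\[
p=\|\bb\|^2,\qquad q=\|\bC\T\bb\|^2 .
\]

\emph{Case 1 (select): $p>0$ and $q\ge p(1-p)$.} Let $\bD=(\bI_n-\bb\bb\T/p)\,\bC$. Then
\[
\|\bD\|_\F^2=\|\bB\|_\F^2-p-\frac qp\le\|\bB\|_\F^2-1 .
\]
Let $S'\subset[d-1]$ be the set given by the induction hypothesis for $\bD$, and let $S=S'\cup\{d\}$, so that $|S|\le\|\bB\|_\F^2$. Suppose that $\bB_S\T\bx=\bo$. Then $\bb\T\bx=0$, so $\bD\T\bx=\bC\T\bx$, and this vector vanishes on $S'$. Hence
\[
\|\bB\T\bx\|^2=\|\bD\T\bx\|^2\le\|\bx\|^2 .
\]

\emph{Case 2 (discard): otherwise.} Now either $p=q=0$ or $0\le q<p(1-p)$. In both cases $p<1$ and $q\le p(1-p)$. So $\bH=\bI_n-\bb\bb\T$ is positive definite, with inverse $\bI_n+\bb\bb\T/(1-p)$. Let $\bD=\bH^{-1/2}\bC$. Then
\[
\|\bD\|_\F^2=\Tr[\bC\T\bH^{-1}\bC]=\|\bB\|_\F^2-p+\frac q{1-p}\le\|\bB\|_\F^2 .
\]
Let $S\subset[d-1]$ be the set given by the induction hypothesis for $\bD$, so that $|S|\le\|\bB\|_\F^2$. Suppose that $\bB_S\T\bx=\bo$, and put $\by=\bH^{1/2}\bx$. Then $\bD\T\by=\bC\T\bx$, and this vector vanishes on $S$. Hence
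\[
\|\bB\T\bx\|^2=\|\bD\T\by\|^2+(\bb\T\bx)^2\le\|\by\|^2+(\bb\T\bx)^2=\|\bx\|^2 .\qedhere
\]
\end{proof}

\subsection{Choosing the parameters}

The next lemma is the optimization of \cite[Section 4]{Rav}, written in our variables.

\begin{lemma}\label{lem:scalar}
In the notation of Theorem~\ref{thm:main}, for every $\kappa\in(\beta,1)$ there are real numbers $\ell<\lambda_1^{-1}$ and $c>0$ such that
\begin{equation}\label{eq:scalar}
\sum_{i=1}^t\frac{c}{\lambda_i^{-1}-\ell}\le\kappa t
\qquad\text{and}\qquad
\ell+c=\lambda_1^{-1}+(\alpha^{-1}-\lambda_1^{-1})\,\gamma(\kappa).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta=\lambda_t^{-1}-\lambda_1^{-1}$, and set
\begin{equation}\label{eq:param}
u=\sqrt{\frac{\kappa\beta(1-\beta)}{1-\kappa}},\qquad
\ell=\lambda_1^{-1}-\Delta(u-\beta),\qquad
c=\kappa\Delta\,\frac{(u-\beta)(u+1-\beta)}{u}.
\end{equation}
Since $\kappa>\beta$, we have $u>\beta$, and so $\ell<\lambda_1^{-1}$ and $c>0$. The numbers $r_i=(\lambda_i^{-1}-\lambda_1^{-1})/\Delta$ lie in $[0,1]$, and their mean is $(\alpha^{-1}-\lambda_1^{-1})/\Delta=1-\beta$. On $[0,1]$ the convex function $r\mapsto1/(u-\beta+r)$ lies below its chord. Therefore
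\[
\frac1t\sum_{i=1}^t\frac{\Delta}{\lambda_i^{-1}-\ell}
=\frac1t\sum_{i=1}^t\frac1{u-\beta+r_i}
\le\frac{\beta}{u-\beta}+\frac{1-\beta}{u+1-\beta}
=\frac{u}{(u-\beta)(u+1-\beta)}=\frac{\kappa\Delta}{c},
\]
which is the first claim. Expanding \eqref{eq:param} gives
\[
\frac{\ell+c-\lambda_1^{-1}}{\Delta}=\kappa(1-\beta)+\beta(1-\kappa)-(1-\kappa)u-\frac{\kappa\beta(1-\beta)}{u}.
\]
Our choice of $u$ makes both subtracted terms equal to $\sqrt{\kappa(1-\kappa)\beta(1-\beta)}$. The right-hand side is thus $\big(\sqrt{\kappa(1-\beta)}-\sqrt{\beta(1-\kappa)}\big)^2=(1-\beta)\gamma(\kappa)$. As $\Delta(1-\beta)=\alpha^{-1}-\lambda_1^{-1}$, the second claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\kappa$ with $k<\kappa t<k+1$. Then $\kappa\in(\beta,1)$, and we take $\ell$ and $c$ from Lemma~\ref{lem:scalar}. The matrix $\bG=\bI_n-\ell\bA\bA\T$ is positive definite because $\ell<\lambda_1^{-1}$. For $\bB=\sqrt c\,\bG^{-1/2}\bA$ we have
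\[
\|\bB\|_\F^2=c\Tr[\bG^{-1}\bA\bA\T]=\sum_{i=1}^t\frac{c\lambda_i}{1-\ell\lambda_i}\le\kappa t<k+1 .
\]
The set $S$ given by Theorem~\ref{thm:key} for $\bB$ therefore has at most $k$ elements.

Suppose that $\bA_S\T\bx=\bo$, and put $\by=\bG^{1/2}\bx$. Then $\bB\T\by=\sqrt c\,\bA\T\bx$ vanishes on $S$, so
\[
c\,\|\bA\T\bx\|^2=\|\bB\T\by\|^2\le\|\by\|^2=\|\bx\|^2-\ell\,\|\bA\T\bx\|^2 .
\]
By \eqref{eq:scalar} we have $\ell+c>0$, and Lemma~\ref{lem:res}(i) gives
\begin{equation}\label{eq:kappa}
\|\bA-\bA_S\bA_S^\dagger\bA\|_2^2\le\frac1{\ell+c}=\frac{\lambda_1}{1+(\lambda_1\alpha^{-1}-1)\,\gamma(\kappa)} .
\end{equation}
By Lemma~\ref{lem:res}(ii), we may replace $S$ by a set with $|S|=\rank(\bA_S)=k$ that still satisfies \eqref{eq:kappa}. Finally, $\gamma$ is increasing on $[\beta,1]$, being the square of an increasing function that vanishes at $\beta$. Hence $\gamma(\kappa)\ge\gamma(k/t)$. Since $\lambda_1=\|\bA\|_2^2>\alpha$, this proves \eqref{eq:main}.
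\end{proof}

We record two by-products.

\begin{remark}\label{rem:plusone}
There are finitely many sets with $|S|=\rank(\bA_S)=k$, and the best of them satisfies \eqref{eq:kappa} whenever $k<\kappa t<k+1$. Letting $\kappa\uparrow(k+1)/t$ gives \eqref{eq:main} with $\gamma((k+1)/t)$ in place of $\gamma(k/t)$. For $k=t-1$ the bound becomes exactly $\alpha$, the value that is obtained in \cite[Proposition 3.1]{CXX} by a separate computation.
\end{remark}

\begin{remark}\label{rem:RI}
Theorem~\ref{thm:key} also gives restricted invertibility with the constants of \cite{SS12}. Let $\bC\in\R^{n\times d}$ be nonzero and let $0<\varepsilon<1$. Put
\[
s=\frac{1-\varepsilon}{\varepsilon}\|\bC\|_2^2,\qquad
\theta=(1-\varepsilon)^2\frac{\|\bC\|_\F^2}{d},\qquad
\bM=\bC\T\bC+s\bI_d .
\]
Apply Theorem~\ref{thm:key} to $\bB=\sqrt{s+\theta}\,\bM^{-1/2}$, and let $J=[d]\setminus S$. If $\bz$ is supported on $J$, the choice $\bx=\bM^{1/2}\bz$ gives $(s+\theta)\|\bz\|^2\le\bz\T\bM\bz$, that is, $\|\bC\bz\|^2\ge\theta\|\bz\|^2$. If $\nu_1,\ldots,\nu_d$ are the eigenvalues of $\bC\T\bC$, then
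\[
|J|\ge d-\|\bB\|_\F^2=\sum_{i=1}^d\frac{\nu_i-\theta}{\nu_i+s}
\ge\frac{\|\bC\|_\F^2}{\|\bC\|_2^2+s}-\frac{d\theta}{s}
=\varepsilon^2\,\frac{\|\bC\|_\F^2}{\|\bC\|_2^2}.
\]
\end{remark}

\subsection{A deterministic algorithm and the proof of Theorem \ref{thm:alg}}

Algorithm~\ref{alg} unrolls the induction. It stores one $n\times n$ matrix that encodes the inner products of the transformed columns, so the columns themselves are never updated. The same device is used for determinantal sampling in \cite{HGGDK22}.

\begin{algorithm}[ht]
\caption{Select-or-discard column subset selection}\label{alg}
\begin{algorithmic}[1]
\Require $\bA\in\R^{n\times d}$, the eigenvalues $\lambda_1,\ldots,\lambda_t$, and an integer $k\in[\beta t,t)$.
\State If $d<n$, replace $\bA$ by the $d\times d$ triangular factor of a thin QR factorization, and set $n\gets d$. Let $\ba_1,\ldots,\ba_d$ be the columns of $\bA$.
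\State Compute $\ell$ and $c$ from \eqref{eq:param} with $\kappa=(k+\frac12)/t$.
\State $S\gets\emptyset$,\quad $\bW\gets\bA\bA\T$,\quad $\bR\gets c\,(\bI_n-\ell\bW)^{-1}$.
\For{$i=d,d-1,\ldots,1$}
\State $\bW\gets\bW-\ba_i\ba_i\T$,\quad $\bv\gets\bR\ba_i$,\quad $p\gets\ba_i\T\bv$,\quad $q\gets\bv\T\bW\bv$.
\If{$p>0$ and $q\ge p(1-p)$}
\State $S\gets S\cup\{i\}$,\quad $\bR\gets\bR-\bv\bv\T/p$.
\Else
\State $\bR\gets\bR+\bv\bv\T/(1-p)$.
\EndIf
\EndFor
\State Run Gram--Schmidt on the columns of $\bA$, starting with those in $S$, and return the indices of the first $k$ columns that enlarge the span.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Line 1 maps the column space isometrically, so it changes no rank, no residual norm and no $\lambda_i$. It costs $O(nd^2)$ when $d<n$. It therefore suffices to treat the case $n\le d$.

Run the induction of Section~\ref{sec:induction} on the matrix $\bB=\sqrt c\,\bG^{-1/2}\bA$ of Section~\ref{sec:main}. We claim that when $i$ columns remain, they equal $\bM\ba_1,\ldots,\bM\ba_i$ for some $\bM$ with $\bM\T\bM=\bR$, where $\bR$ is the matrix stored at the start of iteration $i$. For $i=d$, take $\bM=\sqrt c\,\bG^{-1/2}$. Assume the claim for $i$. Then $\bb=\bM\ba_i$, and Line 5 computes $\bW=\sum_{j<i}\ba_j\ba_j\T$ and
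\[
\bv=\bM\T\bb,\qquad p=\|\bb\|^2,\qquad q=\sum_{j<i}(\bb\T\bM\ba_j)^2 .
\]
So the algorithm and the induction enter the same case. The induction multiplies $\bM$ on the left by $\bI_n-\bb\bb\T/p$ in Case 1, and by $\bH^{-1/2}$ in Case 2. This turns $\bM\T\bM$ into $\bR-\bv\bv\T/p$ and $\bR+\bv\bv\T/(1-p)$ respectively, which proves the claim for $i-1$.

The loop thus produces the set $S$ of Section~\ref{sec:main}, and the last line carries out Lemma~\ref{lem:res}(ii). Hence the output has size and rank $k$ and satisfies \eqref{eq:main}. Lines 2 and 3 cost $O(dn^2+n^3)$, each of the $d$ iterations costs $O(n^2)$, and the last line costs $O(ndk)$. As $k<n\le d$, the total is $O(dn^2)$.
\end{proof}

\end{document}
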